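\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sing}{\mathfrak S}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Manin's conjecture and its error term]{Manin's conjecture and its error term\\ for the cubic hypersurfaces $x^3=Q(y)z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count rational points of bounded height on $x^3=Q(y_1,\dots,y_m)z$, where $Q$ is an integral quadratic form in $m\ge3$ variables. We show that
\begin{itemize}
\item[(i)] Manin's conjecture holds with a power saving for every non-degenerate $Q$, of any signature, and for the height attached to any norm;
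\item[(ii)] for positive definite $Q$ and the height used by Liu, Wen and Wu, the error term saves $B^{1/4-\eps}$ and cannot save more than $B^{3/10}$;
\item[(iii)] if the real parts of the zeros of $\zeta(s)$ have supremum less than $4/5$, then this error term has an asymptotic mean square, in which the saving is exactly $B^{3/10}$.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Manin's conjecture}
Let $Q$ be a non-degenerate quadratic form in $m\ge3$ variables with integer coefficients. This paper concerns the singular cubic hypersurface
\begin{equation}\label{SQ}
\mathcal S_Q:\quad x^3=Q(y_1,\dots,y_m)z .
\end{equation}
Fix a norm $\|\cdot\|$ on $\R^{m+2}$, and let $N_Q^*(B)$ count the integral solutions of \eqref{SQ} with $xz\ne0$ and $\|(x,y,z)\|\le B$. On primitive vectors $\|\cdot\|^{m-1}$ is an anticanonical height. The number of rational points with $xz\neq0$ and height at most $B$ is
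\begin{equation}\label{Mob}
N_Q(B)=\frac12\sum_{d\ge1}\mu(d)N_Q^*(B^{1/(m-1)}/d).
\end{equation}
The factor $\frac12$, absent from \cite{LWW}, identifies opposite vectors. The variety $\mathcal S_Q$ has Picard rank one and two crepant divisors; the computation in \cite[\S2]{LWZ} does not involve the signature. Manin's conjecture \cite{BM,BT} therefore predicts that $N_Q(B)\sim C_QB(\log B)^2$ with $C_Q>0$.

The earlier work known to us takes $Q$ positive definite, the usual norm being
\begin{equation}\label{box}
\|(x,y,z)\|=\max\{|x|,\sqrt{Q(y)},|z|\}.
\end{equation}
Liu, Wu and Zhao \cite{LWZ} proved the conjecture for sums of $m$ squares with $4\mid m$. Liu, Wen and Wu \cite{LWW} treated even $m\ge4$ and \emph{locally determined} forms, for which the $p$-adic density of $Q(y)=n$ depends only on the valuation of $n$. Their error term for $N_Q^*(B)$ is $O(B^{m-1-1/6+\eps})$. As they report, Zhai \cite{Zh} replaced $\frac16$ by $\frac14$ for special forms, including those of level one. Jiang, Wen and Zhao \cite{JWZ} then obtained a power saving for all positive definite forms with $m\ge3$, using Siegel's mass formula when $m=3$.

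For $m=2$ the surface is toric; see \cite{BDLWZ}. For $m\ge3$ the open set $xz\ne0$ is homogeneous under the similitude group of $Q$. This group is neither solvable nor semisimple, unlike those in the recent work of Takloo-Bighash, Tanimoto and Tschinkel \cite{TTT}.

\subsection{The results}
Our first theorem removes the hypothesis of definiteness and the restriction on the norm. Equip the solutions of \eqref{SQ} having $xz\ne0$ with the Leray measure of $x^3-Q(y)z$. Let $\sigma_p$ be the measure of those in $\Z_p^{m+2}$, and $\sigma_\infty$ the measure of the real ones of norm at most $1$.

\begin{theorem}\label{thm1}
For each $m\ge3$ there is $\vartheta>0$ such that, for every non-degenerate integral form $Q$ in $m$ variables and every norm,
\[
\begin{cases}
N_Q^*(B)=B^{m-1}P_Q^*(\log B)+O(B^{m-1-\vartheta}),\\[1mm]
N_Q(B)=BP_Q(\log B)+O(B^{1-\vartheta/(m-1)}).
\end{cases}
\]
Here $P_Q^*$ and $P_Q$ are quadratic polynomials with the positive leading coefficients
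\[
\mathcal C_Q^*=\frac{\sigma_\infty}{12}\prod_p\Big(1-\frac1p\Big)^2\sigma_p
\qquad\text{and}\qquad
\frac{\mathcal C_Q^*}{2(m-1)^2\zeta(m-1)} .
\]
\end{theorem}

Next we return to the setting of \cite{LWW} and ask for the true size of the error term
\[
E(B):=N_Q^*(B)-B^{m-1}P_Q^*(\log B).
\]
Let $\Theta$ be the supremum of the real parts of the zeros of $\zeta(s)$.

\begin{theorem}\label{thm2}
Let $Q$ be any positive definite integral form in $m\ge3$ variables, and take the norm \eqref{box}.
\begin{itemize}
\item[(i)] We have $E(B)\ll B^{m-1-\frac14+\eps}$.
\item[(ii)] We have $E(B)=\Omega(B^{m-1-\frac3{10}})$, and indeed
\[
\limsup_{X\to\infty}X^{-(2m-\frac85)}\int_1^XE(B)^2\dd B>0 .
\]
\item[(iii)] If $\Theta<\frac45$, then there is $c_Q>0$ such that
\begin{equation}\label{meansq}
\int_1^XE(B)^2\dd B\sim c_QX^{2m-\frac85}.
\end{equation}
If $\Theta\ge\frac45$, the integral is $O(X^{2m-2+\Theta/2+\eps})$.
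\end{itemize}
The same assertions hold for the error term of $N_Q(B^{m-1})$.
\end{theorem}

Parts (i) and (ii) are unconditional. The bound $\Theta\le\frac78$ of the preprint \cite{OAI} turns (iii) into a saving of $B^{9/32-\eps}$ in mean square. A formally verified proof of the Riemann hypothesis has also been reported (see \cite[\S6.2]{Guo}); granting it, \eqref{meansq} holds with no hypothesis. We have checked neither result, and neither is used in our proofs.

The exponent in (i) is Zhai's, here proved for every positive definite form. We have not been able to compare it with the exponents in \cite{JWZ}, and the main content of Theorem~\ref{thm2} lies in (ii) and (iii). We expect that $E(B)\ll B^{m-1-3/10+\eps}$ for all $B$. This is an analogue of the Dirichlet divisor conjecture, and we do not prove it.

Throughout, $k=m/2$, $\e(t)=e^{2\pi it}$, $Q(y)=\frac12A[y]$, $\widetilde Q(v)=\frac12A^{-1}[v]$ and $D=2|\det A|$. Implied constants may depend on $Q$, on the norm and on $\eps$. Those occurring in exponents depend at most on $m$.

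\section{The equation $Q(y)=n$}

We shall often use the bound
\begin{equation}\label{triv}
\#\{y\in\Z^m:|y|\le B,\ Q(y)=n\}\ll B^{m-2+\eps}\qquad(n\in\Z,\ B\ge1).
\end{equation}
To see it, diagonalize $Q$ over $\mathbb Q$ and fix $m-2$ coordinates. The remaining binary equation has $O(B^\eps)$ solutions, except for $O(B^{m-3})$ choices for which its constant term vanishes, and then it has $O(B)$.

\subsection{The singular series}
For $v\in\Z^m$ put
\[
S_q(n,v):=\frac1{q^m}\ \sideset{}{^*}\sum_{\alpha\bmod q}\ \sum_{y\bmod q}\e\Big(\frac{\alpha(Q(y)-n)+v\cdot y}q\Big),\qquad S_q(n):=S_q(n,0).
\]
For coprime moduli, $S_{q_1q_2}(n,v)=S_{q_1}(n,\bar q_2v)S_{q_2}(n,\bar q_1v)$. The inner Gauss sum is $O(q^k)$. If $q=p^j$ with $p\nmid D$, completing the square gives
\begin{equation}\label{Salie}
S_q(n,v)=\epsilon_q\,q^{-k}\sideset{}{^*}\sum_{\alpha\bmod q}\Big(\frac\alpha q\Big)^m\e\Big(-\frac{\alpha n+\bar\alpha\widetilde Q(v)}q\Big),
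\end{equation}
where $\epsilon_q$ has modulus one and is independent of $n$ and $v$. The bounds for Kloosterman and Sali\'e sums now show that $|S_q(n,v)|\le\varpi_n(q)\le\varpi(q)$ for $n\ne0$. Here $\varpi$ and $\varpi_n$ are multiplicative and, for a constant $C\ge2$,
\[
\varpi(p^j)=Cp^{-\max(1,j/2)},\qquad
\varpi_n(p^j)=\begin{cases}\varpi(p^j)&\text{if }p\mid Dn,\\ 2p^{-j(m-1)/2}&\text{if }p\nmid Dn.\end{cases}
\]
Comparison with Euler products gives
\begin{equation}\label{varpi}
\sum_{q\le U}\varpi(q)\ll U^\eps,\qquad \sideset{}{'}\sum_q q^{1/4}\varpi_n(q)\ll|n|^\eps .
\end{equation}
The second sum is unrestricted if $m\ge4$. If $m=3$ it is over those $q$ for which $p\,\|\,q$ implies $p\mid Dn$.

Let $\bar S_q(n)$ be the mean of $S_q(nu)$ over the units $u$ modulo $q$. Then $\bar S_q(n)=S_q(0)c_q(n)/\varphi(q)$, where $c_q$ is the Ramanujan sum. If $p\nmid n$, this is $O(p^{-2})$ for $q=p$ and vanishes for higher powers of $p$. Hence $\sum_qq^{1/4}|\bar S_q(n)|\ll|n|^\eps$.

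The local density of $Q(y)=n$ is $\delta_p(n)=\sum_{j\ge0}S_{p^j}(n)$. Its mean $\bar\delta_p(\nu)$ over $n\in p^\nu\Z_p^*$ satisfies, uniformly in $\nu$,
\begin{equation}\label{dbar}
\bar\delta_p(\nu)=1+O(p^{-1}),\qquad \bar\delta_p(0)=1+O(p^{-2}).
\end{equation}
We shall work with the truncated singular series
\begin{equation}\label{SU}
\begin{aligned}
\Sing_U(n)&:=\prod_p\bar\delta_p(\nu_p(n))+\sum_{q\le U}\big(S_q(n)-\bar S_q(n)\big)\\
&\phantom{:}=\sum_{q\le U}S_q(n)+O(|n|^\eps U^{-1/4}).
\end{aligned}
\end{equation}
The product behaves like the singular series of a locally determined form.

\subsection{The delta method}
We use the delta symbol of Duke, Friedlander and Iwaniec in the form given by Heath-Brown \cite[Theorems 1 and 2]{HB96}, and denote his kernel by $\mathfrak h(r,t)$. It is smooth and vanishes for $r>\max(1,2|t|)$. By \cite[Lemmas 5 and 9]{HB96} we have, for $r\ll1$, any $N\ge0$ and a fixed test function $f$,
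\begin{equation}\label{hker}
\partial_r^i\partial_t^j\mathfrak h\ll r^{-1-i-j}\big(r^N+\min(1,r/|t|)^N\big),\qquad
\int f(t)\mathfrak h(r,t)\dd t=f(0)+O(r).
\end{equation}

\begin{lemma}\label{delta}
Let $\Lambda\ge1$, and let $w$ be smooth and supported in a fixed ball of $\R^m$, with derivatives of order $j$ of size $O_j(\Lambda^j)$. Let $0\ne n\ll B^2$ and $t=n/B^2$. Let $J$ be the integral of $w$ for the Leray measure on $Q(y)=t$, and put
\[
I(r,v):=\int w(y)\,\mathfrak h(r,Q(y)-t)\,\e(-v\cdot y/r)\dd y .
\]
Then
\[
\sum_{Q(y)=n}w(y/B)=(1+O(B^{-1}))B^{m-2}\sum_{q\ge1}\sum_{v\in\Z^m}S_q(n,v)I(q/B,v).
\]
Moreover $J\ll1$, the integral $I(r,v)$ vanishes unless $r\ll1$, and
\begin{equation}\label{Ibound}
I(r,v)-\mathbf 1_{v=0}J\ll\Lambda^{O(1)}r^{1/2}(1+|v|)^{-m-1}.
\end{equation}
\end{lemma}

\begin{proof}
The identity is \cite[Theorem 2]{HB96}. Fix a test function $f$ equal to $1$ on an interval containing $0$ and all relevant values of $Q(y)-t$. Let $p_r$ be the Fourier transform of $f\,\mathfrak h(r,\cdot)$. By \eqref{hker},
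\[
p_r(\theta)\ll_N(1+r|\theta|)^{-N},\qquad p_r(\theta)=1+O(r+r|\theta|).
\]
Put $\mathcal I(\theta,u)=\int w(y)\e(\theta(Q(y)-t)-u\cdot y)\dd y$. Then
\[
I(r,v)=\int p_r(\theta)\mathcal I(\theta,v/r)\dd\theta,\qquad J=\int\mathcal I(\theta,0)\dd\theta .
\]
Parseval's formula gives $\mathcal I\ll\Lambda^{O(1)}(1+|\theta|)^{-3/2}$. Integration by parts gives $\mathcal I\ll\Lambda^{O(1)}|u|^{-m-2}$ when $|\theta|$ is less than a small multiple of $|u|$. These estimates imply \eqref{Ibound}. Majorizing $|w|$ by a fixed test function gives $J\ll1$.
\end{proof}

\subsection{Positive definite forms}
The solutions of $x^3=nz$ with $x\ne0$ and $z>0$ are given, each exactly once, by
\begin{equation}\label{param}
x=\pm abcd,\qquad z=a^3b^2c,\qquad n=\pm bc^2d^3,
\end{equation}
where $a,b,c,d\ge1$, $\mu^2(bc)=1$ and the signs agree. There are $O(X^{1+\eps})$ of them with $|x|\le X$.

\begin{lemma}\label{Eis}
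In the setting of Theorem~\ref{thm2}, put $\kappa=(2\pi)^k/(\Gamma(k)\sqrt{\det A})$. For $U\ge B^{12}$ we have
\[
N_Q^*(B)=2\kappa\sum_{\substack{z\le B,\ n\le B^2\\ zn\text{ a cube}}}n^{k-1}\Sing_U(n)+O(B^{m-\frac43+\eps}).
\]
\end{lemma}

\begin{proof}
We have $N_Q^*(B)=2\sum r(n)$ over the same pairs, where $r(n)$ is the number of representations of $n$ by $Q$. Write $r(n)=\kappa n^{k-1}\Sing(n)+f(n)$ with $\Sing(n)=\sum_qS_q(n)$. If $m\ge4$, then $f(n)\ll n^{(m-1)/4+\eps}$ by \cite[Theorem 20.9]{IK}, and the lemma follows from \eqref{varpi} and \eqref{SU}.

Let $m=3$. For $(q,Dn)=1$ we have $S_q(n)=\mu^2(q)\big(\frac{-Dn}q\big)/q$. The character is non-principal, so the sum of these terms over $q>X$ is $O(nX^{-1/4})$ for all $X>0$. With \eqref{varpi} this gives $\Sing(n)-\Sing_U(n)\ll n^{1+\eps}U^{-1/4}$, which is acceptable. Also $\Sing(n)=\prod_p\delta_p(n)$. It remains to prove that $\sum f(n)\ll B^{5/3+\eps}$.

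We use the following classical facts, for which see \cite{DS}. By Siegel's theorem, $\kappa n^{1/2}\Sing(n)$ is the average of $r(n)$ over the genus, and the $f(n)$ are the coefficients of a cusp form of weight $\frac32$ and some level $N$. This form splits as $f_0+f_1$. The form $f_0$ is a combination of series $\sum_{j\ge1}\psi(j)j\,\e(tj^2\tau)$ with $\psi$ an odd character. The form $f_1$ is a combination of eigenforms of the $T(p^2)$, $p\nmid N$, whose Shimura lifts are cuspidal. By \eqref{triv}, $f_1(n)\ll n^{1/2+\eps}$.

Consider one series in $f_0$, and let $t_0$ be the squarefree part of $t$. Its coefficient at $bc^2d^3$ vanishes unless $bd=t_0e^2$. It then equals $cde\,\psi_1(cde)$ for a fixed odd periodic function $\psi_1$. Given $a,b,d$, the variable $c$ runs up to $C=B/\max\{a^3b^2,(bd^3)^{1/2}\}$, and $deC\le B$. The partial sums of $c\mapsto\psi_1(\ell c)$ are bounded uniformly in $\ell$. Removing $\mu^2(bc)$ by M\"obius inversion, we see that the sum over $c$ is $O(B^{1+\eps}C^{1/2})$. Now $d=b'i^2$, where $b'\asymp b$ is determined by $b$, so $C\asymp Bb^{-2}\max(a,i)^{-3}$. Thus
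\[
\sum_{a,b,i:\ C\ge1}C^{1/2}\le\sum_{a,b,i:\ C\ge1}C^{2/3}\ll B^{2/3+\eps},
\]
as required.

For $f_1$, put $c_0=(c,N^\infty)\le N$ and $d_0=(d,N^\infty)$. There are $O(B^\eps)$ values of $d_0$. Each $d_0>B^{1/3}$ contributes trivially $O(B^{2+\eps}/d_0)$. For the other values, let $g$ be one of the eigenforms. Put $g^*(n)=|g(n')|(n')^{-1/4}$, where $n/n'$ is the largest square prime to $N$ dividing $n$. The Hecke relations with the Ramanujan bound in weight two, and Hecke's estimate $\sum_{n\le X}|g(n)|^2\ll X^{3/2}$, give
\[
g(n)\ll n^{1/4+\eps}g^*(n),\qquad\sum_{n\le X}g^*(n)^2\ll X .
\]
Fix $a,c,d_0$. Then $g^*(bc^2d^3)=g^*(c_0^2d_0^3j)$ with $j=bd/d_0\le X:=B/(acd_0)$, and each $j$ occurs $O(B^\eps)$ times. By Cauchy's inequality the sum of $g^*(c_0^2d_0^3j)$ over $j\le X$ is $O(d_0^{3/2}X)$. Hence each $d_0\le B^{1/3}$ contributes $O(B^{3/2+\eps}d_0^{1/2})=O(B^{5/3+\eps})$.
\end{proof}

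\section{Dirichlet series and outline of the proof}

\subsection{Dirichlet series}
As in \cite{LWZ,LWW}, the main terms come from a multiple Dirichlet series. For $\re s_j>1$ put
\[
\mathcal D_U^\pm(s_1,s_2,s_3):=\sum_{b,c,d\ge1}\frac{\mu^2(bc)\Sing_U(\pm bc^2d^3)}{b^{s_1}c^{s_2}d^{s_3}} .
\]
Below, $\sum_\chi$ runs over the primitive real non-principal characters of conductor $f_\chi\le U$.

\begin{lemma}\label{Dser}
We have $\mathcal D_U^\pm=\mathcal P+\zeta(s_2)\mathcal E_U^\pm$, where
\[
\mathcal P=\frac{\zeta(s_1)\zeta(s_2)\zeta(s_3)}{\zeta(2s_1)}\,\mathcal G(s_1,s_2,s_3).
\]
The Euler product $\mathcal G$ is independent of $U$ and of the sign. It is holomorphic and bounded when $s_1$, $s_3$, $s_2-\frac12$ and $s_1+s_2-1$ have real parts at least $\eps$. When all $\re s_j\ge\frac12+\eps$, the function $\mathcal E_U^\pm$ is holomorphic and
\[
\mathcal E_U^\pm\ll U^\eps\sum_\chi f_\chi^{-1}|L(s_1,\chi)L(s_3,\chi)| .
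\]
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the contribution of the product in \eqref{SU}. Put $X=p^{-s_1}$ and $Y=p^{-s_2}$. By \eqref{dbar} its Euler factor is
\[
\sum_{j\ge0}\frac{\bar\delta_p(3j)+\bar\delta_p(3j+1)X+\bar\delta_p(3j+2)Y}{p^{js_3}}=\frac{1+X+Y+O(p^{-1-\eps})}{1-p^{-s_3}} .
\]
Hence $\mathcal G_p=1-Y(X+Y)/(1+X)+O(p^{-1-\eps})$, which proves the first assertion.

Since $S_q(nu^2)=S_q(n)$ for units $u$, the function $u\mapsto S_q(n_0u)-\bar S_q(n_0u)$ on the units is a combination of real non-principal characters modulo $q$. Its coefficients are at most $\varpi(q)$ in modulus. Separate from $b,c,d$ their parts dividing $q^\infty$; summing over these parts costs $O(q^\eps)$. For a character induced by $\chi$, the rest of the series is
\[
\prod_{p\nmid q}\frac{1+\chi(p)X+Y}{1-\chi(p)p^{-s_3}} .
\]
This is $L(s_1,\chi)\zeta(s_2)L(s_3,\chi)$ times a holomorphic function of size $O(q^\eps)$. Finally $f_\chi$ is squarefree apart from a bounded power of $2$, so $\sum_{q\le U,\,f_\chi\mid q}\varpi(q)\ll U^\eps/f_\chi$.
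\end{proof}

\begin{lemma}\label{mom}
Fix $j=2$ and $\sigma\ge\frac12$, or $j=4$ and $\sigma>\frac34$. For $T\ge1$,
\[
\sum_\chi\frac1{f_\chi T}\int_{-T}^T|L(\sigma+it,\chi)|^j\dd t\ll(TU)^\eps .
\]
\end{lemma}

\begin{proof}
The case $j=2$, $\sigma=\frac12$ goes back to Jutila \cite{Ju}, and may be seen as follows. For $f_\chi\asymp M$, the approximate functional equation leads to Dirichlet polynomials of length $N\le(MT)^{1/2+\eps}$. Up to $(MT)^\eps$, their total second moment is $O(M(T+N))$ by the mean value theorem, and $O(T(M+N))$ by the quadratic large sieve \cite{HB95}. The smaller bound is $O((MT)^{1+\eps})$.

In general, split $L(\sigma+it,\chi)$ into smooth dyadic pieces $L_N\ll N^{1-\sigma}$. Mellin inversion gives
\[
L_N\ll N^{1/2-\sigma}\int|L(\tfrac12+it+i\tau,\chi)|(1+|\tau|)^{-3}\dd\tau .
\]
For the measure in the statement, we deduce that $\|L_N\|_2\ll N^{1/2-\sigma}(TU)^\eps$ and $\|L_N\|_4\ll N^{3/4-\sigma}(TU)^\eps$. Now sum over $N$.
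\end{proof}

Put $\beta_{p,i}=(1-p^{-1})\sum_{j\ge0}\bar\delta_p(3j+i)p^{-j}$, and define
\[
F(s)=\sum_{z\ge1}\frac{\lambda(z)}{z^s}:=\zeta(3s-2)\Res_{s_3=1}\mathcal P(2s-1,s,s_3)
=\prod_p\frac{\beta_{p,0}+\beta_{p,1}p^{1-2s}+\beta_{p,2}p^{-s}}{1-p^{2-3s}} .
\]
The calculation in Lemma~\ref{Dser} shows that
\begin{equation}\label{Fs}
F(s)=\frac{\zeta(s)\zeta(2s-1)\zeta(3s-2)}{\zeta(4s-2)}\,G(s),
\end{equation}
where $G$ is a Dirichlet series converging absolutely for $\re s>\frac23$. If $Q(y)\ne0$, then some $Q(p^iy)$ has valuation divisible by $3$. Hence $\beta_{p,0}>0$ for all $p$, and $\lambda(1)>0$. Moreover
\[
\sigma_p=\int_{\Z_p^2}\delta_p\Big(\frac{x^3}z\Big)\frac{\dd x\dd z}{|z|_p}
=\Big(1-\frac1p\Big)^2\sum_{j\ge0}\frac1{p^j}\sum_{\nu=0}^{3j}\bar\delta_p(\nu)=\beta_{p,0}+\frac{\beta_{p,1}+\beta_{p,2}}p .
\]
Therefore
\begin{equation}\label{triple}
\lim_{s\to1}(s-1)^3F(s)=\frac{\mathfrak C}6,\qquad \mathfrak C:=\prod_p\Big(1-\frac1p\Big)^2\sigma_p>0 .
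\end{equation}

\subsection{Outline of the proof}
We prove asymptotic formulae on one range $B\asymp R$ at a time, allowing all truncations to depend on $R$. The next lemma joins them, and spares us the computation of the lower order coefficients.

\begin{lemma}\label{glue}
Let $\vartheta>0$. Suppose that for each large power of two $R$ there is a polynomial $P_R$ of degree at most $g$ with $f(B)=P_R(\log B)+O(R^{-\vartheta})$ for $R\le B\le4R$. Then $P_R$ converges to a polynomial $P$, and $f(B)=P(\log B)+O(B^{-\vartheta+\eps})$.
\end{lemma}

\begin{proof}
The polynomial $P_{2R}-P_R$ is $O(R^{-\vartheta})$ on $[\log2R,\log4R]$. Its coefficients are therefore $O(R^{-\vartheta}\log^gR)$. Now sum the telescoping series.
\end{proof}

Theorem~\ref{thm1} will follow from a smooth count. Let $N(w,B)$ be the sum of $w((x,y,z)/B)$ over the integral solutions of \eqref{SQ}, and let $\sigma_\infty(w)$ be the integral of $w$ for the real Leray measure.

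\begin{proposition}\label{propA}
There is $\vartheta_0=\vartheta_0(m)>0$ with the following property. Let $\Lambda=R^{\vartheta_0}$. Let $w(\xi,y,\eta)$ be smooth, supported in a fixed ball and in $|\xi|,\eta\ge1/\Lambda$, with derivatives of order $j$ of size $O_j(\Lambda^j)$. Then there is a polynomial $P(t)=\frac1{12}\mathfrak C\,\sigma_\infty(w)t^2+C_1t+C_0$, depending on $w$ and $R$, such that
\[
N(w,B)=B^{m-1}\{P(\log B)+O(\Lambda^{-1})\}\qquad(\tfrac12R\le B\le4R).
\]
\end{proposition}

The difficult case is $m=3$, where the pointwise bounds for $S_q(n,v)$ just fail to give a saving. We gain one by summing over $b$, $c$ or $d$, according to their sizes. Theorem~\ref{thm2} rests on a reduction to one variable, with an error smaller than the fluctuations that we wish to measure.

\begin{proposition}\label{propB}
Put $\Sigma(x)=\sum_{z\le x}\lambda(z)(x/z)^{2/3}$. In the setting of Theorem~\ref{thm2} there is a constant $C$ such that
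\[
N_Q^*(B)=\frac{4\kappa}{3m-4}B^{m-2}\Sigma(B)+CB^{m-1}+O(B^{m-\frac43+\eps}).
\]
\end{proposition}

\begin{proposition}\label{propC}
Let $G$ be any Dirichlet series with real coefficients and non-zero first coefficient which converges absolutely for $\re s>\frac23$. Define $F$ by \eqref{Fs}, define $\lambda$ and $\Sigma$ accordingly, and put
\[
\Delta(x):=\Sigma(x)-\Res_{s=1}\frac{F(s)x^s}{s-\frac23},\qquad \mathcal V(X):=\int_1^X\Delta(x)^2\dd x .
\]
Then $\Delta(x)\ll x^{3/4+\eps}$ and $\limsup X^{-12/5}\mathcal V(X)>0$. If $\Theta<\frac45$, then $X^{-12/5}\mathcal V(X)$ has a finite limit. Otherwise $\mathcal V(X)\ll X^{2+\Theta/2+\eps}$.
\end{proposition}

\section{Proof of Proposition \ref{propA}}

Put $U=R^{3/4}$ and $Z=R^{\vartheta_1}$, where $\vartheta_1$ is small and $\vartheta_0$ is small in terms of $\vartheta_1$. We write $X\lesssim Y$ for $X\ll Z^{O(1)}Y$, and $X\approx Y$ if also $Y\lesssim X$. A function is \emph{tame} if its derivatives of order $j$ are $O_j(Z^{O(j+1)})$. Fix a smooth non-decreasing $\gamma$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Inserting a cutoff which equals $1$ on the relevant part of $\mathcal S_Q$, we may assume that $\xi^3/\eta\ll1$ on the support of $w$.

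Let $J(\xi,\eta)$ and $I(r,v;\xi,\eta)$ be the integrals of Lemma~\ref{delta} for the weight $w(\xi,\cdot,\eta)$ and $t=\xi^3/\eta$. Since $|t|\gg\Lambda^{-3}$, rescaling $y$ by $|t|^{1/2}$ shows that $J$ has derivatives of order $j$ of size $O_j(\Lambda^{O(j+1)})$. For $x,z,n$ as in \eqref{param}, define $\rho$ by
\begin{equation}\label{rho}
\rho(x,z):=B^{2-m}\sum_{Q(y)=n}w\Big(\frac{(x,y,z)}B\Big)-\Sing_U(n)J\Big(\frac xB,\frac zB\Big).
\end{equation}
By \eqref{triv} and \eqref{varpi} we have $\rho\ll R^\eps$.

\subsection{The main term}
Let $\widetilde J^\pm(s,u)=\iint J(\pm\xi,\eta)\eta^s(\xi/\eta)^u\frac{\dd\xi\dd\eta}{\xi\eta}$, the integral being over $\xi,\eta>0$. By Mellin inversion, the sum of $\Sing_U(n)J$ over \eqref{param} is
\[
\sum_\pm\frac1{(2\pi i)^2}\int_{(2)}\int_{(3/2)}\widetilde J^\pm(s,u)\,\zeta(3s-2u)\,\mathcal D_U^\pm(2s-u,s,u)B^s\dd u\dd s .
\]
Move $u$ to $\re u=\frac35$. The only pole is $u=1$, with residue $\widetilde J^\pm(s,1)F(s)B^s$. Then move $s$ to $\re s=\frac9{10}$ in both terms. In the first we meet the triple pole \eqref{triple}, and in the second at most a simple pole at $s=1$. By Lemmas~\ref{Dser} and~\ref{mom} the remaining integrals are $O(\Lambda^{O(1)}B^{9/10})$. Since $\sum_\pm\widetilde J^\pm(1,1)=\sigma_\infty(w)$, the residues give $B$ times a polynomial in $\log B$ with the stated coefficient of $\log^2B$.

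It therefore suffices to find $C_0,C_1$, independent of $B\in[\frac12R,4R]$, such that
\begin{equation}\label{goal}
\sum\rho(x,z)=B(C_0+C_1\log B)+O\big(\Lambda^{O(1)}RZ^{-1/4}+Z^{O(1)}R^{0.99}\big).
\end{equation}
Put
\[
K_v(r;\xi,\eta):=\gamma(Zr)I(r,v;\xi,\eta)+\mathbf 1_{v=0}(1-\gamma(Zr))J(\xi,\eta).
\]
This function is tame by \eqref{hker}, and $\sum_v\sup|K_v|\ll\Lambda^{O(1)}$. Lemma~\ref{delta}, \eqref{varpi} and \eqref{SU} give
\begin{equation}\label{rhoexp}
\rho(x,z)=\sum_{|v|\le Z}\ \sum_{U<q\ll R}S_q(n,v)K_v\Big(\frac qB;\frac xB,\frac zB\Big)+O(\Lambda^{O(1)}Z^{-1/2}).
\end{equation}
If $m\ge4$, the double sum is $O(\Lambda^{O(1)}U^{-1/4})$ by \eqref{varpi}, and \eqref{goal} follows. From now on $m=3$.

\subsection{Division into three ranges}
The polynomial $(1+X+Y)(1-X)(1-Y)$ has coefficients $0,\pm1$ and no linear terms. Hence
\[
\mu^2(bc)=\sum_{\ell_1\mid b,\ \ell_2\mid c}\nu(\ell_1,\ell_2),
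\]
where $|\nu|\le1$, and $\nu$ vanishes unless $\ell_1\ell_2$ is squarefull. The terms with $\ell_1\ell_2>Z$ contribute $O(R^{1+\eps}Z^{-1/2})$. Fix the sign and $\ell_1,\ell_2$ with $\ell_1\ell_2\le Z$, and replace $b,c$ by $\ell_1b,\ell_2c$. The variables $a,b,c,d$ are now unrestricted. On the support of the weights we have $abcd\approx R$ and $bc^2d^3\approx R^2$.

With $\gamma_1=\gamma(abd/R^{0.99})$ and $\gamma_2=\gamma(b/R^{0.42})$, insert the partition of unity
\[
\omega_1=1-\gamma_1,\qquad\omega_2=\gamma_1(1-\gamma_2),\qquad\omega_3=\gamma_1\gamma_2 .
\]
In these three ranges we have, respectively,
\[
c\gtrsim R^{0.01},\qquad d\gtrsim R^{0.52},\qquad b\ge R^{0.42}.
\]
In each range we sum over the variable displayed and fix the other three. Let $L$ be $R$ divided by the product of those three, so that the summation variable is $\approx L$. The sum of $L$ over the fixed variables is $\lesssim R$. Thus an error $\lesssim LR^{-0.01}$ is acceptable.

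The first two ranges begin in the same way. Write $n=lt^g$, where $(t,g)=(c,2)$ or $(d,3)$. In \eqref{rhoexp} write $q=q_1q_2$, where $q_1$ is the product of the primes $p\,\|\,q$ with $p\nmid Dl$. By \eqref{varpi}, the terms with $q_2>Z$ contribute $O(\Lambda^{O(1)}Z^{-1/4})$ to each $\rho$, and we discard them. For fixed $v$ and $q$, Poisson summation turns the sum over $t$ into
\begin{equation}\label{Pois}
\sum_{h\in\Z}T_q(v,h)\int\omega_iK_v\,\e\Big(-\frac{ht}q\Big)\dd t,\qquad
T_q(v,h):=\frac1q\sum_{t\bmod q}S_q(lt^g,v)\e\Big(\frac{ht}q\Big).
\end{equation}
The integral is $\lesssim L$, and is negligible unless $|h|\lesssim q/L$. The sums $T_q$ have the same twisted multiplicativity as $S_q$, and $T_{q_2}\ll1$.

\subsection{The sum over $c$}
Here $T_q(v,h)$ is unchanged when $(v,h)$ is multiplied by a unit, so it is multiplicative in $q$. Evaluating four Gauss sums, we find for $p\nmid Dl$ that
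\[
T_p(v,h)=\frac{\chi(p)c_p(\Xi)}{p^2},\qquad \chi(p)=\Big(\frac{-2l\det A}p\Big),\qquad\Xi=D(4l\widetilde Q(v)-h^2)\in\Z .
\]
As in the treatment of quaternary forms in \cite{HB96}, we distinguish whether $\Xi$ vanishes. If $\Xi\ne0$, then $\sum_{q_1\le X}|c_{q_1}(\Xi)|\le\tau(|\Xi|)X$. These terms contribute
\[
\lesssim\max_{X\ge U}(1+X/L)L/X=L/U+1,
\]
which is acceptable.

For each $v$, at most two values of $h$ give $\Xi=0$, and they satisfy $|h|\lesssim|l|^{1/2}\approx R/L$. Write $x=x_0c$ and $z=z_0c$. Since $\omega_1$ does not involve $c$, the integral in \eqref{Pois} equals $\omega_1BY(q/B)$, where
\[
Y(r)=\int_0^\infty K_v(r;x_0t,z_0t)\,\e(-ht/r)\dd t
\]
is independent of $B$. If $h\ne0$ then $v\neq0$, and $K_v$ vanishes for $r\le1/Z$. So in all cases $Y$ is constant for $r\le1/Z$ and vanishes for large $r$, and $|Y|+|Y'|\lesssim L/R$. For fixed $q_2$ we have to evaluate
\begin{equation}\label{Ysum}
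B\sum_{q_1>U/q_2}\frac{\psi(q_1)}{q_1}Y\Big(\frac{q_1q_2}B\Big),\qquad
\psi(q):=\mathbf 1_{(q,Dlq_2)=1}\,\mu^2(q)\chi(q)\frac{\varphi(q)}q .
\end{equation}

The primitive character $\chi^*$ inducing $\chi$ has conductor $\lesssim bd\lesssim R$. Comparing Euler products, we have $\psi=\chi^**\psi'$ with $\sum_e|\psi'(e)|e^{-1/2-\eps}\ll R^\eps$. The geometric mean of the trivial and P\'olya--Vinogradov bounds therefore gives
\[
\sum_{q\le X}\psi(q)=c_\psi X+O(Z^{O(1)}X^{1/2}R^{1/4})\qquad(1\le X\ll R),
\]
where $c_\psi=0$ unless $\chi^*$ is trivial. By partial summation, \eqref{Ysum} equals
\[
c_\psi B\int_{U/B}^\infty Y(r)\frac{\dd r}r+O(Z^{O(1)}LR^{1/4}U^{-1/2}).
\]
The error is $\lesssim LR^{-1/8}$. Since $U/B<1/Z$, the integral is a linear polynomial in $\log B$. This is of the shape allowed in \eqref{goal}.

\subsection{The sum over $d$}
We claim that $|T_p(v,h)|\le2p^{-3/2}$ for $p\nmid Dl$ and all $v,h$. If $p\mid\widetilde Q(v)$, then \eqref{Salie} is $p^{-1}(\frac tp)$ times a constant of modulus one. The sum over $t$ is then a Gauss sum, and the claim follows. Otherwise put $l'=4l\widetilde Q(v)$. Sali\'e's evaluation of \eqref{Salie} gives
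\[
|T_p(v,h)|=p^{-2}\Big|\sum_{\substack{t,u\bmod p\\ u^2\equiv l't^3}}\e\Big(\frac{u+ht}p\Big)\Big|
=p^{-2}\Big|\sum_{j\bmod p}\e\Big(\frac{\overline{l'}(j^3+hj^2)}p\Big)\Big|,
\]
and Weil's bound proves the claim. This range therefore contributes
\[
\lesssim\sum_{U<q\ll R}(L+q)q^{-3/2}\ll LU^{-1/2}+R^{1/2}\lesssim LR^{-0.02}.
\]

\subsection{The sum over $b$}
Here we evaluate the two terms of \eqref{rho} separately. The tuples with $(cd,D^\infty)>Z$ contribute $O(R^{1+\eps}Z^{-1/2})$ in all, and we discard them. Write $n=\pm Mb$. Then $M=\ell_1\ell_2^2c^2d^3\approx R^2/L$ and $cd\le R/L$. Put $\mathcal J=\int\omega_3J(x/B,z/B)\dd b\lesssim L$.

Let $w_1(y)$ be the value of $\omega_3\,w(x/B,y,z/B)$ at $b=\pm B^2Q(y)/M$. This is a tame function. The first term of \eqref{rho} sums to
\[
\frac1B\sum_{M\mid Q(y)}w_1\Big(\frac yB\Big)=\frac{B^2}M\sum_{q\mid M}\sum_{v\in\Z^3}S_q(0,v)\,\widehat w_1\Big(\frac{Bv}q\Big).
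\]
The frequency $v=0$ gives $\mathcal J\sum_{q\mid M}S_q(0)$. The others are negligible unless $|v|\le V$, for some $V\approx q/R$. By \eqref{Salie}, $S_q(0,v)$ vanishes unless $D\widetilde Q(v)$ is divisible by
\[
\prod_{p^j\|q,\ p\nmid D}p^{j-1}\gtrsim\frac q{cd}.
\]
Applying \eqref{triv} to $D\widetilde Q$, we are left with $\lesssim V(1+V^2cd/q)$ non-zero vectors. As $S_q\ll q^{-1/2}$, their contribution is
\[
\lesssim L\,\frac{M^{1/2}}R\Big(1+\frac{Mcd}{R^2}\Big)\lesssim L^{1/2}\Big(1+\frac R{L^2}\Big)\lesssim LR^{-0.05}.
\]

In the second term of \eqref{rho} we may replace $\Sing_U(n)$ by $\sum_{q\le U}S_q(\pm Mb)$. The moduli $q\mid M$ give $\mathcal J\sum_{q\mid M}S_q(0)$, with an error $\lesssim LU^{-1/2}$. If $q\nmid M$, we open $S_q$. The sum over $b$ is negligible unless $\alpha M/q$ lies within $\lesssim1/L$ of an integer. Since $\alpha M/q\notin\Z$, this happens for $\lesssim q/L$ values of $\alpha$, and each contributes $\lesssim Lq^{-3/2}$. These moduli therefore give $\lesssim U^{1/2}\lesssim LR^{-0.04}$.

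The two main terms cancel. This proves \eqref{goal}, and with it Proposition~\ref{propA}. \qed

\section{Proof of Proposition \ref{propB}}

\subsection{Mellin inversion}
Let $R\le B\le4R$ and $U=(4R)^{12}$. Let $\phi$ be continuous, equal to $1$ on $[0,1]$, equal to $0$ on $[1+1/U,\infty)$, and linear in between. For $0<\re s\ll1$ its Mellin transform satisfies
\begin{equation}\label{phi}
\widetilde\phi(s)\ll\min(|s|^{-1},U|s|^{-2}).
\end{equation}
Divide the sum in Lemma~\ref{Eis} by $B^{m-2}$, and replace its cutoffs by $\phi(z/B)\phi(n/B^2)$. This introduces at most one new value of $z$ and one of $n$, so it costs $O(B^{2/3+\eps})$. By \eqref{param}, the result is $\sum_{a^3\le2B}W_a$, where
\[
W_a=\frac1{(2\pi i)^2}\int_{(1)}\int_{(1/2)}\mathcal D_U^+(2s+u,s+2u,3u)\,\widetilde\phi(s)\widetilde\phi(u+k-1)\Big(\frac B{a^3}\Big)^sB^{2u}\dd u\dd s .
\]
The shifts below are justified by \eqref{phi} and the convexity bound.

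\subsection{The residues}
Move $u$ to $\re u=\frac16+\eps$. The only pole is $u=\frac13$. Summed over $a$, it contributes
\[
\tfrac13\widetilde\phi(k-\tfrac23)\sum_z\lambda(z)\Big(\frac Bz\Big)^{2/3}\phi\Big(\frac zB\Big)=\frac{\Sigma(B)}{3k-2}+O(B^{2/3+\eps}),
\]
because $\lambda(z)\ll z^{2/3+\eps}$. In the remaining integral move $s$ to $\re s=\frac13$. We cross two poles.

At $s=1-2u$ we have $(B/a^3)^sB^{2u}=Ba^{6u-3}$. This pole therefore contributes $BC_U(a)$, with $C_U(a)$ independent of $B$. Lemmas~\ref{Dser} and~\ref{mom} give $C_U(a)\ll U^\eps a^{-2+6\eps}$. Extending the sum over $a$ to infinity costs $O(B^{2/3+O(\eps)})$.

The pole at $s=(1-u)/2$ belongs to $\mathcal P$ alone. Its contribution is
\[
\frac1{4\pi i\,\zeta(2)}\int\zeta(\tfrac{1+3u}2)\zeta(3u)\,\mathcal G(1,\tfrac{1+3u}2,3u)\,\widetilde\phi(\tfrac{1-u}2)\widetilde\phi(u+k-1)\frac{B^{(1+3u)/2}}{a^{3(1-u)/2}}\dd u .
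\]
Move this integral to $\re u=\frac19$, where the zeta factors are $O(|u|^{1/2+\eps})$. It is then $O(B^{2/3}a^{-4/3})$.

\subsection{The double integral}
On the final lines the three arguments of $\mathcal D_U^+$ have real parts $\frac56+\eps$, $\frac23+2\eps$ and $\frac12+3\eps$. Consider a box $|\operatorname{Im}s|\le T_1$, $|\operatorname{Im}u|\le T_2$ with $T_1,T_2\ge1$. Apply Lemma~\ref{Dser}, and then H\"older's inequality with exponents $4,4,2$. In each of the first two factors, integrate first along the longer side of the box. Lemma~\ref{mom} and the fourth moment of $\zeta$ show that the mean of $|\mathcal D_U^+|$ on the box is $O((T_1T_2U)^\eps)$. By \eqref{phi}, the double integral is $O(B^{2/3+O(\eps)}/a)$.

Summing over $a$, we obtain the formula of the proposition for $R\le B\le4R$, with a constant $C$ depending on $R$. Lemma~\ref{glue} with $g=0$ completes the proof. \qed

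\section{Proof of Proposition \ref{propC}}

\subsection{The pointwise bound}
We need Theorem 3 of Robert and Sargos \cite{RS}. For fixed real exponents with $\alpha_1(\alpha_1-1)\alpha_2\alpha_3\ne0$ and for $X\gg1$, it states that
\begin{multline}\label{RS}
\sum_{h\sim H}\sum_{n\sim N}\max_I\Big|\sum_{j\in I}\e\Big(X\frac{j^{\alpha_1}h^{\alpha_2}n^{\alpha_3}}{M^{\alpha_1}H^{\alpha_2}N^{\alpha_3}}\Big)\Big|\\
\ll(HNM)^{1+\eps}\Big\{\Big(\frac X{HNM^2}\Big)^{1/4}+\frac1{M^{1/2}}+\frac1X\Big\},
\end{multline}
where $I$ runs over the subintervals of $(M,2M]$.

The series $G(s)/\zeta(4s-2)$ converges absolutely for $\re s>\frac34$. By convolution and partial summation, it suffices to find a polynomial $P_0$ such that, for $x\notin\Z$,
\begin{equation}\label{div}
\sum_{a^3b^2c\le x}a^2b=xP_0(\log x)+O(x^{3/4+\eps}).
\end{equation}
Put $T=x^\eps$. Fix a test function $f$ with $\int f=1$ and $\int t^jf(t)\dd t=0$ for $1\le j\le2/\eps$, and let $V(y)=\int_{T\log y}^\infty f$. Its Mellin transform is $s^{-1}\int f(t)e^{st/T}\dd t$, which is $s^{-1}+O(x^{-1})$ near $s=1$. A shift to $\re s=\frac12$ gives
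\[
\sum a^2b\,V(a^3b^2c/x)=xP_0(\log x)+O(x^{1/2}T^2).
\]
It remains to bound the same sum with the weight $W=\mathbf 1_{(0,1]}-V$. This function is supported near $1$ and has bounded variation. By Taylor's formula, $\int W(y)g(y)\dd y\ll x^{-1}$ for any smooth $g$ with bounded derivatives.

Make a smooth dyadic partition. Rename the variables $n_1,n_2,n_3$ so that their sizes satisfy $N_1\ge N_2\ge N_3$, and let $e_1,e_2,e_3$ be the corresponding permutation of the exponents $1,2,3$. Then
\[
a^2b\asymp\frac x{N_1N_2N_3},\qquad x\asymp N_1^{e_1}N_2^{e_2}N_3^{e_3}\le N_1^3N_2^2N_3 .
\]
Let $\psi(t)=\{t\}-\frac12$. Apply Euler's formula $\sum g(n_1)=\int g(t)\dd t+\int\psi\dd g$ to the sum over $n_1$, and substitute $t=(xy/n_2^{e_2}n_3^{e_3})^{1/e_1}$. The first integral contributes $O(1)$ in all. After partial summation in $n_2$, the second contributes
\[
\ll\frac x{N_1N_2N_3}\sup_{y\asymp1}\sum_{n_3\asymp N_3}\max_I\Big|\sum_{n_2\in I}\psi\Big(\Big(\frac{xy}{n_2^{e_2}n_3^{e_3}}\Big)^{1/e_1}\Big)\Big|,
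\]
where $I$ runs over intervals of integers of size $N_2$. Use the Erd\H os--Tur\'an inequality with frequencies $h\le x$, and then \eqref{RS} with $X\asymp HN_1$, $M\asymp N_2$ and $N\asymp N_3$. We obtain
\[
\ll x^{1+\eps}\big\{(N_1^3N_2^2N_3)^{-1/4}+N_1^{-1}N_2^{-1/2}+N_1^{-2}\big\}\ll x^{3/4+\eps},
\]
since the first term in braces dominates. This proves \eqref{div}.

\subsection{The lower bound}
The argument is modelled on the classical one for the divisor problem \cite[Chapter XII]{Ti}. The functional equation, applied to $\zeta(2s-1)$ and $\zeta(3s-2)$, gives
\[
\frac{F(s)}{s-\frac23}=\mathcal K(s)\Phi(s),\qquad\Phi(s):=\frac{\zeta(s)\zeta(2-2s)\zeta(3-3s)}{\zeta(4s-2)}\,G(s),
\]
where $\mathcal K$ is holomorphic for $\frac23<\re s<1$. By Stirling's formula there are constants $c_0,\beta>0$ such that, for $s=\sigma+it$ and $t\ge1$,
\begin{equation}\label{Stir}
\mathcal K(s)=c_0\,t^{-1/2}(t/\beta)^{7/2-5s}e^{5it}(1+O(t^{-1})),\qquad|\mathcal K(s)|\asymp t^{3-5\sigma}.
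\end{equation}
The integral $\int_1^\infty\Delta(x)x^{-s-1}\dd x$ equals $\mathcal K\Phi$ minus its principal part at $s=1$. Suppose that $\mathcal V(X)=o(X^{12/5})$. Then this identity persists for $\sigma>\frac7{10}$, and Plancherel's theorem gives
\begin{equation}\label{contra}
\int_1^\infty t^{6-10\sigma}|\Phi(\sigma+it)|^2\dd t=o\big((\sigma-\tfrac7{10})^{-1}\big)\qquad(\sigma\downarrow\tfrac7{10}).
\end{equation}

For $0.7\le\sigma\le0.71$ consider the ordinary Dirichlet series
\[
H(u)=\zeta(\sigma+u)\zeta(2-2\sigma+2u)\zeta(3-3\sigma+3u)G(\sigma+u).
\]
Its first coefficient is $\lambda(1)\ne0$. By the convexity bound, $H(u)\ll|u|^{1/2}$ for $\re u\ge0$ and $\operatorname{Im}u\ge1$. A shift to $\re u=2$ gives
\[
\int_T^{2T}H(it)\dd t=\lambda(1)T+O(T^{1/2}).
\]
Now $|H(it)|=|\Phi(\sigma+it)\zeta(4\sigma-2+4it)|$, and the last factor has bounded mean square. By Cauchy's inequality, $\int_T^{2T}|\Phi(\sigma+it)|^2\dd t\gg T$ for large $T$, uniformly in $\sigma$. Summing over dyadic $T$ contradicts \eqref{contra}.

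\subsection{The mean square}
Suppose that $\Theta<\frac45$. Following the idea of Cram\'er's theorem on the divisor problem, we approximate $\Delta$ by finite trigonometric sums. Put $\sigma_\pm=\frac7{10}\pm\delta$ with $\delta$ small. For $\Psi$ holomorphic and of polynomial growth in the strip $\sigma_-\le\sigma\le\sigma_+$, put
\[
\|\Psi\|^2:=\max_\pm\limsup_{T\to\infty}\frac1T\int_{-T}^T|\Psi(\sigma_\pm+it)|^2\dd t .
\]
If this is finite, then $\mathcal K\Psi$ is square integrable on the line $\sigma_+$. Let $\Delta_\Psi$ be its inverse Mellin transform on that line. We claim that
\begin{equation}\label{cont}
\limsup_{X\to\infty}X^{-12/5}\int_1^X|\Delta_\Psi(x)|^2\dd x\ll\|\Psi\|^2 .
\end{equation}
Indeed, put $T=X^{1/5}$ and write $1=e^{(s/T)^2}+(1-e^{(s/T)^2})$. Move the first part to the line $\sigma_-$, and apply Plancherel's theorem to each part. By \eqref{Stir}, the integral in \eqref{cont} is
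\[
\ll\big(X^{2\sigma_-+1}T^{10\delta}+X^{2\sigma_++1}T^{-10\delta}\big)(\|\Psi\|^2+o(1)),
\]
which proves the claim.

Recall that $\zeta$ has a bounded $2j$-th moment on each line $\sigma>1-1/j$, for integers $j\ge2$ \cite[Theorems 7.5 and 7.7]{Ti}. Also $1/\zeta(s)\ll|t|^\eps$ for $\sigma\ge\Theta+\eps$ and $|t|\ge1$, by Littlewood's argument \cite[\S14.2]{Ti}. Hence, in a neighbourhood of our strip, the functions
\[
\zeta(s),\qquad\zeta(2-2s),\qquad\zeta(3-3s),\qquad1/\zeta(4s-2)
\]
have moments $O(T^\eps)$ of orders $2j=6,4,18,36$ respectively. Each is the limit, in the mean of that order, of the partial sums of its Dirichlet series. To see this, apply the mean value theorem of \cite[\S7.9]{Ti} to the $j$-th power of the tail beyond $N$. On a line of real part $\sigma'>\frac12$ in the variable of the series, its mean square is at most $\sum_{n>N}\tau_j(n)^2n^{-2\sigma'}$.

Since $\frac16+\frac14+\frac1{18}+\frac1{36}=\frac12$, H\"older's inequality provides finite linear combinations $\Phi_N$ of functions $r^{-s}$, $r\in\mathbb Q_{>0}$, with $\|\Phi-\Phi_N\|\to0$. In particular $\|\Phi\|$ is finite. Moreover $\Delta=\Delta_\Phi$ almost everywhere: insert $e^{(s/T)^2}$ in Perron's formula for $\Sigma(x)$, move to the line $\sigma_+$, and let $T\to\infty$.

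For $\Psi=1$ the inversion integral converges as an improper integral, and it can be moved to $\sigma=\frac7{10}$. Apply stationary phase to the main term of \eqref{Stir}, and the Riemann--Lebesgue lemma to the integrable remainder. This gives, for a constant $c_1$,
\[
\Delta_1(x)=x^{7/10}\{c_1\cos(5\beta x^{1/5}-\tfrac\pi4)+o(1)\}.
\]
For $\Psi=r^{-s}$ we have $\Delta_\Psi(x)=\Delta_1(x/r)$, and distinct $r$ give distinct frequencies. Hence $X^{-12/5}\int_1^X|\Delta_{\Phi_N}|^2$ converges for each $N$. By \eqref{cont} with $\Psi=\Phi-\Phi_N$, so does $X^{-12/5}\mathcal V(X)$.

Finally let $\Theta\ge\frac45$. The moments of the first three factors above are unconditional. They give
\[
\int_T^{2T}|\zeta(s)\zeta(2s-1)\zeta(3s-2)|^2\dd t\ll T^{2-10\delta}
\]
on the line $\sigma_+$, and hence on every line to its right by convexity \cite[\S7.8]{Ti}. So $\mathcal K\Phi$ is square integrable on any line with $\frac14(2+\Theta)<\sigma<1$. Perron's formula and Plancherel's theorem, used as before, give $\mathcal V(X)\ll X^{2\sigma+1}$. \qed

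\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

Let $\Lambda=R^{\vartheta_0}$. By convolution we obtain a smooth function $0\le w_0\le1$ with derivatives $O_j(\Lambda^j)$, equal to $1$ on the unit ball of the norm and to $0$ outside the ball of radius $1+1/\Lambda$. Put $w=w_0\,\gamma(\Lambda|\xi|)\gamma(\Lambda\eta)$. A solution counted by $N_Q^*(B)$ with $\min(|x|,|z|)\le2B/\Lambda$ has $|x|\ll B\Lambda^{-1/3}$. Hence \eqref{triv} and \eqref{param} give
\[
2N\Big(w,\frac B{1+1/\Lambda}\Big)\le N_Q^*(B)\le2N(w,B)+O(B^{m-1+\eps}\Lambda^{-1/3}).
\]
They also give $N(w,B)\ll B^{m-1+\eps}$. So the polynomial $P$ of Proposition~\ref{propA} is $O(R^\eps)$ on $[\log\frac12R,\log4R]$, and therefore so is its derivative. It follows that
\[
N_Q^*(B)=B^{m-1}\{2P(\log B)+O(R^{-\vartheta_0/4})\}\qquad(R\le B\le4R).
\]
Lemma~\ref{glue} now gives the first formula of Theorem~\ref{thm1}, with $\vartheta=\vartheta_0/5$.

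The measure $\dd\xi\dd\eta/|\eta|$ is finite on the region $|\xi|^3\ll|\eta|\ll1$, so $\sigma_\infty$ is finite. It is positive because $\mathcal S_Q$ has smooth real points with $xz\ne0$. By dominated convergence, $2\sigma_\infty(w)\to\sigma_\infty$ as $R\to\infty$. This identifies the leading coefficient. The second formula follows from \eqref{Mob}, and Theorem~\ref{thm1} is proved.

\medskip

In the setting of Theorem~\ref{thm2}, Propositions~\ref{propB} and~\ref{propC} give
\[
E(B)=\frac{4\kappa}{3m-4}B^{m-2}\{\Delta(B)+O(B^{2/3+\eps})\}.
\]
Since $\frac23<\frac7{10}$, all three assertions follow from Proposition~\ref{propC} by partial integration. The constant $c_Q$ is positive by (ii). By \eqref{Mob}, Proposition~\ref{propB} also holds for $N_Q(B^{m-1})$, with another constant $C$ and with $G(s)$ replaced by $G(s)/(2\zeta(s+m-2))$. Proposition~\ref{propC} applies to this series too, which completes the proof. \qed

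\end{document}
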